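\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}
\begin{document}

\title{Power-Law Training and Incomplete Return Point Memory in Artificial Spin Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and experiments indicate that artificial spin ice settles into a repeating microstate after a few minor hysteresis loops. We prove that this fails in large samples of the nearest-neighbor square and kagome models with random switching fields, when the drive amplitude exceeds a fixed multiple of the coupling. At any disorder strength the mean overlap between successive cycles stays bounded away from one, and the fraction of spins still training after $n$ cycles decays no faster than a power of $n$. A typical sample of $N$ spins trains for at least $N^\theta$ cycles and then has period at least $\exp(N^\theta)$, with $\theta>0$. At strong disorder we prove upper bounds of the same form, which show that the decay exponent is of order $\ln(\sigma/J)$ for disorder $\sigma$ and coupling $J$. The slow dynamics comes from rare regions that act as binary counters.
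\end{abstract}
\maketitle

Many disordered systems retain a detailed record of how they have been driven. The strongest form is return point memory (RPM), in which closing a loop of the drive restores every microscopic variable. RPM is a theorem for the zero-temperature random field Ising ferromagnet \cite{Sethna}, and it holds for certain antiferromagnetic chains started from saturation \cite{DDN}. Frustrated systems need not obey it. Simulations of spin glasses \cite{DN}, nanopillar arrays \cite{DMN}, and interacting hysterons \cite{KP} find limit cycles lasting several periods of the drive. Artificial spin ices \cite{Wang} are well suited to these questions, because their frustration is set by geometry and each spin can be imaged.

Lib\'al, Reichhardt, and Olson Reichhardt \cite{Libal} simulated colloidal ices and found that repeated minor loops build up memory, quickly in kagome ice and more slowly in square ice, and that disorder improves it. Gilbert {\it et al.} \cite{Gilbert} observed a nearly repeating microstate in nanomagnetic square ice after about four loops. These studies leave open whether memory ever becomes complete, and how training depends on sample size and disorder. We know of no published rigorous bounds for either ice.

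Here we answer these questions for the nearest-neighbor models. We show that a suitable pattern of switching fields turns either ice into a clocked computer, with no change to the lattice, the couplings, or the uniaxial drive. A rare-region argument of the Griffiths type \cite{Griffiths} then applies to random samples. Field-driven shift registers and logic are known in other magnetic structures \cite{Allwood,Lavrijsen}. In spin ice, a ratchet effect on charges was identified in Ref.~\cite{Gilbert}, logic gates were proposed in Refs.~\cite{Loehr,Caravelli}, and directed transport has been achieved with special geometries and several field directions \cite{Jensen}. We also borrow timing-based logic \cite{Race}, dual-rail coding \cite{Goldschlager}, and the crossing of planar signals by periodic timing \cite{Goles}.

{\it Model--}
Spins $S_i=\pm1$ occupy the $N$ edges of a square lattice (square ice) or a honeycomb lattice (kagome ice), on a torus with both sides of order $\sqrt N$. As in Ref.~\cite{Libal}, the drive $F$ acts along a diagonal of the square lattice or along one family of honeycomb edges. We orient every edge along the drive. Its projection $c_i$ is then $1/\sqrt2$ in square ice and $1$ or $1/2$ in kagome ice.

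Two spins are neighbors if they share a vertex. Their coupling is $J_{ij}=-J$ if both edges enter that vertex or both leave it. Otherwise $J_{ij}=J$, except that collinear edges of square ice have $J_{ij}=J'$, with $0<J'\le J$. For kagome ice, read $J'=J$ below. Spin $i$ flips when
\begin{equation}
-S_i\Big(c_iF+\sum_jJ_{ij}S_j\Big)\ge h_i .
\label{flip}
\end{equation}
This is the usual switching rule for athermal arrays \cite{Gilbert}. The drive is quasistatic, and spins flip one at a time, the most unstable first.

Let $\Phi=\sum_j|J_{ij}|$, $c=\min_i c_i$, and $W=\Phi/c$. The $h_i$ are independent Gaussians of mean $\bar h\ge\Phi$ and width $\sigma$, conditioned on $h_i>\Phi$, so that every state is stable at $F=0$. Their density is below $1/\sigma$. A cycle is $0\to F_{\max}\to-F_{\max}\to0$, and we assume throughout that
\begin{equation}
F_{\max}\ge5W .
\end{equation}
The initial state is either uniformly random \cite{Libal} or saturated at $S_i=-1$ \cite{Gilbert}.

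Write $S_i^{(n)}$ for the state after $n$ cycles, and let
\begin{equation}
q_n=N^{-1}\sum_iS_i^{(n-1)}S_i^{(n)} .
\end{equation}
The sequence $S_i^{(n)}$ becomes periodic at a first cycle $\tau_i$, with least period $T_i$. The sample has training time $\tau=\max_i\tau_i$ and period $T={\rm lcm}_i\,T_i$, and it recovers memory if $T=1$. Let $f_\tau(n)$ and $f_T(n)$ be the mean fractions of spins with $\tau_i>n$ and with $T_i>n$.

{\bf Theorem.} {\it For either ice, either initial state, and any $\sigma>0$, there are constants $a,\alpha,\theta>0$ such that:

(a) For large $N$, $\langle1-q_n\rangle\ge a$ for all $n\ge2$, and ${\rm Prob}(T=1)\le e^{-aN}$.

(b) For each $n\ge2$ and all sufficiently large $N$, both $f_\tau(n)$ and $f_T(n)$ are at least $n^{-\alpha}$.

(c) With probability tending to one as $N\to\infty$, $\tau\ge N^\theta$ and $\ln T\ge N^\theta$.

(d) Suppose $\lambda\equiv460W/\sigma\le1/2$, and put $\beta=\log_2(1/\lambda)$. Then for $n\ge2$,
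\[
\langle1-q_n\rangle\le4\lambda^2,\qquad f_\tau(n),\,f_T(n)\le2n^{-\beta}.
\]
With probability tending to one, $\tau\le M$ and $\ln T\le M\ln M$, where $M=N^{2/\beta}$.

As $J/\sigma\to0$ at fixed $J'/J$, $\bar h/\sigma$, and $F_{\max}/\sigma$, the exponents $\alpha$, $\beta$, and $1/\theta$ can all be taken of order $\ln(\sigma/J)$.}

We first reduce Eq.~(\ref{flip}) to a discrete rule. In a given half-cycle set $u_i=1$ if $S_i$ is aligned with the drive and $u_i=0$ if it is antialigned. Since $h_i>\Phi$, spins flip only into alignment, and only while $|F|$ grows. Put $r_i=h_i/c_i$. An antialigned spin cannot flip before $|F|$ enters the window $I_i=[r_i-W,r_i+W]$, and it must flip before $|F|$ leaves it.

A {\it circuit} is a set $A$ of spins whose outside neighbors, called {\it followers}, all have
\[
F_{\max}-4W<r_i<F_{\max}-7W/2 .
\]
Whatever the rest of the sample does, the followers are aligned once $|F|=F_{\max}-5W/2$. After that, an antialigned spin $i\in A$ flips at $|F|=r_i-(2g_i+b_i)/c_i$, where
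\begin{equation}
g_i=\sum_{j\in A}J_{ij}u_j,\qquad b_i=\sum_{j\notin A}J_{ij}-\sum_{j\in A}J_{ij}.
\end{equation}

Let $\gamma\le J$ be the least nonzero value of $|mJ+m'J'|$ for integers $|m|,|m'|\le8$, and let $\delta=\gamma/3$. Divide $F_{\max}-5\delta<|F|\le F_{\max}$ into five successive {\it stages} $1,\dots,5$ of width $\delta$. Everything earlier is stage 0. Spin $i$ has {\it label} $(\ell,s)$, where $\ell$ is a possible value of $g_i$, if $r_i-(2\ell+b_i)/c_i$ lies inside stage $s$.

A labeled spin has $r_i>F_{\max}-5\delta-W$. Since $5\delta<W/2$, it cannot flip before the followers have aligned. Any change of $g_i$ moves its switching field by at least $2\gamma>5\delta$. Hence an antialigned spin with label $(\ell,s)$ is
\begin{equation}
\begin{array}{ll}
\text{always stable}&\text{if }g<\ell,\\
\text{unstable from within stage }s&\text{if }g=\ell,\\
\text{unstable from within stage }0&\text{if }g>\ell.
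\end{array}
\label{rule}
\end{equation}
The constructions below use only this rule, so they do not depend on the order of flips within an avalanche.

{\it Tracks and gates--}
A {\it track} is a directed self-avoiding path or loop. The vertices at which it reverses relative to the drive are its {\it tips}. They cut it into {\it runs}, alternately forward and backward. Couplings are positive within a run and equal to $-J$ across a tip. We require every run to have at least three spins, and the last two spins before a tip to have coupling $J$.

The first spin of a run has label $(0,4)$, and the last spin before a tip has label $(0,5)$. Every other track spin has label $(J_{\rm p},5)$, where $J_{\rm p}$ is its coupling to its predecessor.

A {\it tap} is a tip that ends a forward run and has a third edge of $A$, the {\it sensor}, leaving it. For each of the two track spins at a tap, we raise $\ell$ by its coupling to the sensor.

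A {\it gate} is a tree of forward edges that begins at one sensor (COPY) or two (AND, OR). Its last edge, the {\it root}, has coupling $J$ to its predecessor. The root meets, with coupling $-J$, the first spin of a backward {\it output} run that starts a new track. That first spin has label $(0,2)$. Gate spins have label $(0,3)$ unless stated otherwise. Tracks and gates share no other vertices.

In a two-input gate, branches ending in spins $x$ and $y$ merge into a trunk beginning with spin $z$. Superscripts $\mp$ denote predecessors and successors, and we require
\begin{equation}
\begin{gathered}
J_{xy}=-J,\qquad J_{x^-x}=J_{yz}=J',\\
J_{y^-y}=J_{xz}=J_{zz^+}=J .
\end{gathered}
\end{equation}
In square ice, with steps ${\sf R,U,L,D}$ (right, up, left, down), this holds if the $x$ branch ends with $\sf RR$, the $y$ branch ends with $\sf URU$, and the trunk begins with $\sf UR$. We make the branches and trunk long enough that none of these spins is a sensor or the root. The OR gate differs from AND in three labels: $y^-$ has $(J_{\rm p},1)$, $y$ has $(0,1)$, and $z$ has $(J+J',1)$.

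Call a tap {\it charged} if both of its runs are antialigned at the start of the half-cycle.

{\bf Lemma 1.} {\it Suppose that a half-cycle starts with each run uniform and all gate spins antialigned. Then all gate spins flip, and runs flip only as a whole. An antialigned run that follows another run flips exactly when that run starts antialigned. An antialigned output run flips exactly when its tap is charged (COPY), both taps are charged (AND), or at least one is charged (OR).}

{\it Proof.} A track spin has $g\le\ell$ until its successor in the same run flips. Thus only the first spins of runs can flip before stage 5, and none does so before its own stage.

Consider a COPY or AND gate. If all taps are charged, every gate spin has $g\le0$, and none flips before stage 3. If a tap is uncharged, its sensor has $g>0$, and flips spread down that branch in stage 0. At the end of this stage $x$ or $y$ is aligned, since a spin of this pair with an aligned predecessor can be held back only by the other. So $z$ flips and the wave reaches the root's predecessor.

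In an OR gate, $y^-$, $y$, and the trunk have $g\le\ell$ throughout stage 0 and do not flip. There are three cases.
\begin{itemize}
\item If the $x$ tap is charged, the $x$ branch waits and $g_z\le J'<\ell_z$.
\item If only the $y$ tap is charged, $x$ flips in stage 0. Then $g_y=-J$, the $y$ branch waits, and $g_z=J<\ell_z$.
\item If neither is charged, $x$ flips in stage 0. Then $y^-$, $y$, $z$, and the trunk up to the root's predecessor flip in stage 1.
\end{itemize}
In the first two cases the trunk does not move before stage 3.

Now let the output run be antialigned. If the wave arrives by stage 1, the root has $g=J$ and flips, leaving the first output spin with $g=-J$. Otherwise that spin has $g=0$ and flips in stage 2. This gives the stated logic.

Every gate spin is aligned by the end of stage 3. Those with label $(0,3)$ and only positive couplings have $g\ge0$ and flip. Given this, the root has $g\ge J-J$ and $y^-$ has $g\ge\ell$. Next $g_y\ge J-J$, then $g_z\ge J'+J$, and finally $g_x\ge J'+J-J$.

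The sensors are therefore aligned in stages 4 and 5, and they exactly supply the increase in $\ell$ at the taps. In stage 4, the first spin of an antialigned run that follows another run flips exactly when that run is antialigned. In stage 5, if the first spin of a run has flipped, the others follow in order; the last one before a tip has $g\ge J-J=0$. In an antialigned run whose first spin has not flipped, the interior spins and any free end have $g=0<\ell$. The last spin before a tip has $g=-J$, because its neighbor across the tip is aligned by the end of stage 4. Nothing in such a run moves. $\square$

Lemma 1 makes each track a shift register. Between cycles, let all gate spins and backward runs have $S=-1$. Let a forward run store the bit 1 if it has $S=-1$, and 0 otherwise. The positive half-cycle resets all forward runs to $+1$ and flips the backward run after each 1. The negative half-cycle restores that backward run and writes the 1 into the next forward run. A tap is charged in both halves if its forward run held a 1, and in neither half otherwise. So in each cycle every bit advances by one forward run, and each gate writes its Boolean function into the first forward run of its output track.

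A simple example in square ice is the 22-spin loop
\begin{equation}
{\sf UURU}\,|\,{\sf LLDL}\,|\,{\sf UURRRUR}\,|\,{\sf DDDDLDL}.
\label{ring}
\end{equation}
It has two forward runs. If they hold different bits, both are reversed by every cycle, so the period is two.

Every such square-ice layout gives a kagome layout. Split each vertex into one part carrying the entering edges and one carrying the leaving edges, and join the parts by a new edge along the drive. This produces the honeycomb lattice. Add the new edge to $A$ wherever $A$ has both an entering and a leaving edge, and assign labels by role as before. The conditions on couplings hold automatically because $J'=J$.

{\it Counters--}
A {\it network} consists of AND, OR, and FORK nodes joined by wires. A wire of delay $d\ge1$ is a shift register of $d$ bits. A FORK is realized by a COPY gate together with the tapped track, which continues. For AND and OR, each input track ends one run after its tap.

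{\bf Lemma 2.} {\it Any planar network can be realized as a circuit after all delays are multiplied by a common integer $K\ge2$. For a chain of $k$ identical cells with two end pieces, $K$ is independent of $k$, and the circuit fits in a strip of fixed width and length $O(k)$.}

{\it Proof.} Each node, with short stubs of its wires, is a tree in the plane, so all three stubs are accessible. Two of them are interchangeable, so either cyclic order is available. Place the nodes far apart and join the stubs by long rectilinear segments that follow the planar drawing.

Each wire starts with a backward run and ends with a forward run, and its delay is its number of forward runs. A rectangular bump on a straight segment adds one to this delay. Choose $K$ so large that no wire already exceeds its target delay. Then spread the nodes further to make room, and add the required bumps.

To obtain coupling $J$ before a tip of the form ${\sf R}|{\sf D}$, replace the step $\sf R$ by $\sf URD$. The other three kinds of tip follow by symmetry. For a chain, lay out one cell and repeat it. $\square$

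The slowed network runs $K$ independent interleaved copies of the original. Position minus time is conserved modulo $K$, both along wires and through nodes.

{\bf Lemma 3.} {\it Fix a one-dimensional nearest-neighbor cellular automaton. There are constants $C$ and $\Lambda$ such that its evolution on $k$ cells, from any initial state, is reproduced by a circuit that lies with its followers in a strip of at most $Ck$ spins. Each bit of the automaton is displayed by a fixed spin once every $\Lambda$ cycles.}

{\it Proof.} Store every bit together with its complement. One update of a cell is then a finite acyclic network of AND, OR, and FORK nodes. Its outputs return along {\it state wires} to serve as the next inputs. Draw all interior cells alike, allowing crossings.

Choose a large $P$ and give the nodes widely spaced phases between $0$ and $P$. The phases are the same in each interior cell and increase along all wires except state wires. Give each wire a delay equal to its phase difference, plus $P$ for a state wire. Load the initial state at phase zero on the state wires, and put zeros elsewhere. The network then performs one update every $P$ steps. Each point of a wire can carry a 1 at only one phase modulo $P$. Since the delays are large, we can distribute them along the wires so that the two phases at each crossing differ.

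Replace each crossing by an OR followed by a FORK, charging the two steps this takes to the wires' delays. Pass each FORK output through an AND whose other input is a private clock. A clock is a loop of delay $P$ with one FORK and one circulating 1. Time each clock to admit only the signal that belongs on that output. The resulting network is planar and periodic, and Lemma 2 applies with $\Lambda=KP$. $\square$

The saturated state has a 1 in every forward run, so it needs one more element, which erases a chosen bit once. At an untapped tip ending a forward run, add a leaving edge $e$ to $A$, and raise the two track labels as for a sensor. Also add the two edges $w,w'$ that leave the far end of $e$. Give $e$ the label $(J',3)$ and $w$ the label $(J_{ew},5)$. Freeze $w'$ by taking $W<r_{w'}-F_{\max}<2W$.

In the first half-cycle $g_e=0$ until a track spin at this tip flips. The first spin of the backward run therefore has $g<\ell$ and misses stage 4. The forward run still flips completely in stage 5, since its last spin reaches $g=J\ge\ell$. This blocks the backward run, and then $e$ and $w$ flip. The bit has been erased.

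The spin $w$ never flips back, because $g_w\le J_{ew}-J$ in negative half-cycles. In every later half-cycle one of $w,w'$ is aligned from the start. So $e$ flips by stage 3, as a sensor does, and Lemma 1 holds again.

With these erasers, the first cycle can leave any prescribed bits in the network, except at the first position of each wire. Those positions all belong to one of the $K$ interleaved copies, and we compute in another. Lemma 3 thus holds from saturation as well. One eraser similarly prepares the loop (\ref{ring}).

{\it Proof of (a)--(c).} Each spin of a circuit, and each follower, needs $r_i$ in an interval of length at least $\delta$ and at most one specified initial value. These intervals lie between $F_{\max}-4W$ and $F_{\max}+2W$. The requirements are independent, and each has probability at least some $p>0$. In the strong-disorder limit of the theorem, $p$ is of order $J/\sigma$.

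The torus contains a number proportional to $N$ of disjoint places for the loop (\ref{ring}) and its followers. Each place holds a period-two loop independently, with a fixed positive probability. This proves (a).

Next take a Turing machine with $k$ tape cells, viewed as a cellular automaton. Its tape holds a number $1\le m<2^k$ and a counter, both in binary. In each round the head sweeps across the tape, adding one to the counter and comparing it with $m$. It then sweeps back, clearing the counter if the two were equal. All rounds take the same time. One flag bit is raised for a single step after every clearing, and a second only after the first clearing.

If a spin has eventual period $T_i$, its subsequence at intervals of $\Lambda$ cycles also repeats after $T_i$ terms. The spin displaying the first flag therefore has $T_i$ divisible by $m$. Likewise, the spin displaying the second has $\tau_i\ge m$.

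By Lemma 3, a given strip contains this counter with probability at least $p^{Ck}$. Take $m=n+1$ and $k=\lceil\log_2(n+2)\rceil$. Translation invariance gives $f_\tau(n),f_T(n)\ge p^{Ck}/3$, since a unit cell has at most three spins. This proves (b), with $\alpha=O(\ln(1/p))$.

For (c), let $k$ be the largest integer with $p^{Ck}\ge N^{-1/2}$. The torus holds of order $N/k$ disjoint strips. The probability that some $m<2^k$ has no counter is therefore at most $2^k\exp(-{\rm const}\,\sqrt N/k)$, which tends to zero. When all are present, $\tau\ge2^k-1$ and $T$ is divisible by every integer below $2^k$. Since ${\rm lcm}(1,\dots,m)\ge2^m$ for $m\ge7$ \cite{Nair}, (c) holds for any $\theta<\ln2/[2C\ln(1/p)]$. $\square$

Deutsch and Narayan \cite{DN} noted that independent regions lengthen the period in this way. The counters add the fact that a single region of $O(\ln m)$ spins suffices for a period divisible by $m$.

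The same construction shows that memory is hard to predict. Fix rational values of $J/c$, $J'/c$, and $F_{\max}$. Given rational $r_i$, an initial state, and a spin $i$, {\it deciding whether $T_i=1$ is PSPACE-complete.} Direct iteration decides it in polynomial space. Conversely, apply Lemma 3 to a linear-space machine that evaluates quantified Boolean formulas, a PSPACE-complete task \cite{SM}. Leave the unused copies empty, and let a flag stay raised after acceptance. Its spin then pulses once every $\Lambda$ cycles if the formula is true, and has $T_i=1$ otherwise.

{\it Strong disorder--}
We now prove (d). Call a spin {\it critical} if $F_{\max}\in I_i$, and call two neighbors {\it linked} if their windows intersect. A spin is {\it active} if it is critical or is joined to a critical spin by a chain of links. A {\it cluster} is a connected component of active spins under the neighbor relation.

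An inactive spin either never flips or aligns in every half-cycle, so it has $\tau_i\le1$ and $T_i=1$. Let $j$ be an inactive neighbor of an active spin $i$. Their windows are disjoint. While $|F|\in I_i$, spin $j$ is frozen if $I_j$ lies above $F_{\max}$, and aligned if $I_j$ lies below $I_i$. In the remaining case it is antialigned, from the second half-cycle on.

After the first cycle, a cluster of $k$ spins therefore evolves under a fixed map of its own $2^k$ states. All its spins have $\tau_i,T_i\le2^k$. A one-spin cluster is critical, so the remaining case above does not arise. Its cycle map is constant or the identity from the start, and its state does not change after $n=1$.

Each spin has at most six neighbors. By the standard bound on lattice animals, at most $(6e)^k$ connected sets of size $k$ contain a given spin. If such a set is a cluster, it has a spanning forest of links rooted at critical spins. There are at most $7^k$ such forests. Integrate over the $r_i$ from the leaves to the roots. Each $r_i$ is confined to an interval of length at most $4W$ and has density below $1/\sigma$.

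A given spin thus lies in a cluster of size $k$ with probability at most
\begin{equation}
(168\,e\,W/\sigma)^k\le\lambda^k ,
\end{equation}
and in one of size at least $k$ with probability at most $2\lambda^k$. Taking $k=2$ bounds $\langle1-q_n\rangle$ by $4\lambda^2$. Taking $k>\log_2n$ gives the bounds on $f_\tau$ and $f_T$. Finally, with probability at least $1-2/N$, every cluster has $2^k\le M$. Then $\tau\le M$ and $T\le\lfloor M\rfloor!$, which proves (d). Both $\beta$ and $\ln(1/p)$ are of order $\ln(\sigma/J)$, which gives the last statement of the theorem. $\square$

These results concern the threshold model (\ref{flip}). The circuits have finite margins and so tolerate sufficiently weak additional couplings, but we have not treated the full Yukawa or dipolar interaction, or thermal noise. The constants are not optimized, and the upper bounds need strong disorder. The regions we construct are far too rare to be expected in the samples of Refs.~\cite{Libal,Gilbert}. There is thus no conflict with the fast initial training seen there, and the theorem does not rank the early training rates of the two lattices.

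In summary, large square and kagome ices do not recover exact return point memory, whether they start from a random or a saturated state. In both lattices, a region of $O(\ln n)$ spins can count $n$ cycles of the drive. This forces algebraic tails in the local training times and periods, and makes the period of a typical sample at least a stretched exponential in its size. The improvement of memory with disorder takes a quantitative form: at strong disorder the overlap deficit is $O(J^2/\sigma^2)$ but positive, and the tail exponent is of order $\ln(\sigma/J)$. The 22-spin loop (\ref{ring}) offers a small design for seeking period doubling in an array with patterned switching fields.

\end{document}
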